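\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ilim}{\varprojlim}
\newcommand{\limone}{\varprojlim\nolimits^{1}}
\newcommand{\ol}{\overline}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rema}[lem]{Remark}

\begin{document}

\title{Inverse Limits of Separative Exchange Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exchange ring, Inverse limit, Refinement monoid, Separativity}

\begin{abstract}
We prove that a surjective inverse limit of a sequence of separative
exchange rings is separative, which answers a question of Goodearl. The
same holds for continuous towers of any ordinal length. For sequences we
also classify the finitely generated projective modules over the limit.
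Finally we determine the directed sets over which surjective limits
preserve exchange rings, separative exchange rings, the Bass stable rank
or $QB$-rings: in each case they are the sets with a countable cofinal
subset.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R=\ilim R_n$ be the inverse limit of a sequence of rings with
surjective connecting morphisms. Pedersen and Perera proved in~\cite{pp}
that $R$ inherits three properties from the rings $R_n$: being an exchange
ring, having Bass stable rank at most $d$, and being a $QB$-ring. They left
open a fourth. A ring is \emph{separative} if
\[
A\oplus A\cong A\oplus B\cong B\oplus B\quad\Longrightarrow\quad A\cong B
\]
for its finitely generated projective modules. Goodearl had asked whether
$R$ is separative when all the $R_n$ are separative exchange rings, see the
introduction to~\cite{pp}. The question was posed again, for regular rings
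as well as for exchange rings, by Ara, Goodearl, O'Meara, Pardo and Perera
in~\cite[Question 5.3]{agopp}.

We show that the answer is yes, and that it remains yes for continuous
towers of arbitrary ordinal length (Theorem~\ref{main}). The difficulty is
that an isomorphism between projective modules need not lift from $R_n$ to
$R_{n+1}$, even when the modules are isomorphic over $R_{n+1}$. We shall
lift split embeddings with large complements instead, and then show that
these suffice to detect separativity.

Section 1 contains the definitions. In Section 2 we prove the lifting lemma
and deduce a comparison theorem for idempotents over the limit. In
Section 3 we combine this with a criterion for a refinement monoid to be
separative. This gives the main theorem, with applications to multiplier
rings and $C^*$-algebras. In Section 4 we show that the modules over $R$
which agree with a given projective module $P$ at every level are
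classified by the group $\limone K_1(\End P_n)$, and we obtain an exact
sequence for $K_0(R)$.

In Section 5 we show that the hypotheses are needed. Without the exchange
property the main theorem fails, even for a sequence of commutative rings
with cancellation. Over a directed set with no countable cofinal subset it
also fails, and so do all three theorems from~\cite{pp}, even when the
limit maps onto every ring of the system. In particular, continuity cannot
be omitted for towers of length $\omega_1$.

The closest earlier result is~\cite[Theorems 5.4 and 6.8]{agopp}, where the
limit of a sequence is shown to be separative under the extra assumption
that units lift in all corners along all connecting morphisms. The same
paper compares the projective modules over $R$ with those over the $R_n$,
and gives an example where the natural comparison map is not an
isomorphism. Throughout we rely on the theory of separative exchange rings
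from~\cite{agop}. The $K$-theoretic results of~\cite{agor} and~\cite{per}
are used only in Section 4. Results in~\cite{pp} and~\cite{agopp} are
quoted by their numbers in the arXiv versions.

\section{Continuous Towers}

A unital ring $R$ is an \emph{exchange ring} if every $x$ in $R$ admits an
idempotent $e\in xR$ with $1-e\in(1-x)R$, see~\cite{nic}. Without a unit
one asks for an idempotent $e\in xR$ with $1-e=(1-x)(1-z)$ for some $z$ in
$R$, the symbol $1$ being formal. The exchange property passes to ideals,
quotients, matrix rings and corners, see~\cite{ara} and~\cite{nic}.

\medskip

\noindent{\bf The Monoid $V(R)$.} We write $V(R)$ for the monoid of
equivalence classes $[p]$ of idempotent matrices over $R$. For unital $R$
this is also the monoid of isomorphism classes of finitely generated
projective right modules. In a commutative monoid, $a\le b$ means that
$b=a+c$ for some $c$, and $a\propto b$ means that $a\le nb$ for some $n$.
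For idempotents $p,q$ in $R$ we have $[p]\propto[q]$ if and only if
$p\in RqR$.

A commutative monoid is \emph{separative} if $2a=a+b=2b$ implies $a=b$. By
\cite[Lemma 2.1]{agop} this is equivalent to the rule
\begin{equation}\label{sep}
a+c=b+c,\quad c\propto a,\quad c\propto b\quad\Longrightarrow\quad a=b.
\end{equation}
A ring $R$ is separative if $V(R)$ is. For an idempotent $e$ in $M_k(R)$
the natural map $V(eM_k(R)e)\to V(R)$ is injective, and any two elements of
$V(R)$ lie in the image of one such map. Thus $R$ is separative if and only
if all the unital rings $eM_k(R)e$ are.

If $R$ is a unital exchange ring then $V(R)$ is a \emph{refinement monoid},
see~\cite[Section 1]{agop}. This means that whenever $a_1+a_2=b_1+b_2$
there are $c_{ij}$ with $a_i=c_{i1}+c_{i2}$ and $b_j=c_{1j}+c_{2j}$. The
same then holds for longer sums. In particular, $a\le b_1+b_2$ implies that
$a=c_1+c_2$ with $c_j\le b_j$.

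\begin{defi}
Let $\lambda$ be a (non-zero) limit ordinal. A \emph{continuous tower} of
length $\lambda$ is an inverse system of rings
$(R_\alpha)_{\alpha<\lambda}$ such that each morphism
$R_{\alpha+1}\to R_\alpha$ is surjective, and the natural map
$R_\mu\to\ilim_{\alpha<\mu}R_\alpha$ is an isomorphism for every limit
ordinal $\mu<\lambda$.
\end{defi}

A continuous tower of length $\omega$ is just a sequence with surjective
morphisms. If $x$ is an element, a matrix or a class of idempotents over
the limit $R$, we write $x_\alpha$ for its image at level $\alpha$. For
every idempotent $e$ in $M_k(R)$ the rings $e_\alpha M_k(R_\alpha)e_\alpha$
form a continuous tower with limit $eM_k(R)e$.

The argument of Pedersen and Perera for the exchange property carries over
to towers at once.

\begin{prop}\label{exch}
The limit of a continuous tower of exchange rings is an exchange ring.
\end{prop}

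\begin{proof}
Given $x$, consider the following equations in $y$ and $z$:
\[
y=yxy,\qquad 1-xy=(1-x)(1-z),\qquad (1-z)xy=0.
\]
By~\cite[Lemma 1.3]{pp}, if $\pi$ is a surjective morphism between exchange
rings, then every solution for $\pi(x)$ lifts to a solution for $x$. In
particular, solutions exist in any exchange ring.

For $x$ in the limit we choose coherent solutions for the $x_\alpha$ by
transfinite recursion. At successor ordinals we lift, and at limit ordinals
continuity provides the solution. This gives a solution $(y,z)$ for $x$,
and $xy$ is the required idempotent.
\end{proof}

\section{Comparison of Idempotents}

Let $p$ and $q$ be idempotents in a unital ring $R$. An \emph{embedding} of
$p$ in $q$ is a pair $(x,y)$ with $x\in qRp$, $y\in pRq$ and $yx=p$. Its
\emph{complement} is the idempotent $q-xy$, so that $[q]=[p]+[q-xy]$.
Conversely, every equation $[q]=[p]+w$ in $V(R)$ comes from an embedding
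whose complement has class $w$. We call an embedding \emph{ample} if
$[p]\propto[q-xy]$.

The first step in the next proof is a standard use of the exchange
property, cf.~\cite[Lemma 2.1]{ara}.

\begin{lem}\label{lift}
Let $\pi\colon R\to S$ be a surjective morphism, where $R$ is a unital
separative exchange ring. Let $p,q$ be idempotents in $R$ such that $p$ has
an ample embedding in $q$. Then every ample embedding $(\ol x,\ol y)$ of
$\pi(p)$ in $\pi(q)$ lifts to an ample embedding of $p$ in $q$.
\end{lem}

\begin{proof}
Put $I=\ker\pi$, and choose lifts $x_0\in qRp$ and $y_0\in pRq$ of $\ol x$
and $\ol y$. The element $t=y_0x_0$ of $pRp$ satisfies $p-t\in I$. The
exchange property of $pRp$ gives an idempotent $p_1=tr$ in $pRp$, with
$r\in pRp_1$, such that $p-p_1\in(p-t)R\subset I$. Note that
$\pi(r)=\pi(tr)=\pi(p)$. Hence
\[
x_1=x_0r,\qquad y_1=p_1y_0
\]
is an embedding of $p_1$ in $q$ which lifts $(\ol x,\ol y)$. Let $f$ be its
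complement.

Next we shrink $p_1$ to make this embedding ample. Since $(\ol x,\ol y)$ is
ample, $p_1\in RfR+I$. So there is an element $s$ in $p_1RfRp_1$ with
$p_1-s\in I$. Applying the exchange property of $p_1Rp_1$ to $s$ we find an
idempotent $p_2$ in $p_1Rp_1$ with $p_2\in RfR$ and $p_1-p_2\in I$. Then
\[
x_2=x_1p_2,\qquad y_2=p_2y_1
\]
is an embedding of $p_2$ in $q$ which still lifts $(\ol x,\ol y)$. Its
complement $g$ satisfies $fg=f$, whence $[p_2]\propto[g]$.

Put $p_3=p-p_2$, an idempotent in $I$. By hypothesis $[q]=[p]+w$ for some
$w$ with $[p]\propto w$. Thus
\[
[g]+[p_2]=[q]=\big([p_3]+w\big)+[p_2].
\]
As $[p_2]\propto[g]$ and $[p_2]\propto w$, rule (\ref{sep}) yields
$[g]=[p_3]+w$. Choose an embedding $(x_3,y_3)$ of $p_3$ in $g$ with
complement of class $w$. Both $x_3$ and $y_3$ belong to $I$, because $p_3$
does. Therefore $x=x_2+x_3$ and $y=y_2+y_3$ are lifts of $\ol x$ and
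$\ol y$.

From $y_2g=0=gx_2$ we get $yx=p_2+p_3=p$. From $p_2p_3=0=p_3p_2$ we get
$q-xy=g-x_3y_3$, which has class $w$. So $(x,y)$ is an ample embedding of
$p$ in $q$.
\end{proof}

\begin{theor}\label{compare}
Let $R$ be the limit of a continuous tower $(R_\alpha)_{\alpha<\lambda}$ of
unital separative exchange rings, and let $u,v\in V(R)$. Suppose that there
are an integer $n\ge1$ and elements $w(\alpha)$ in $V(R_\alpha)$ such that
\[
v_\alpha=u_\alpha+w(\alpha)\quad\text{and}\quad u_\alpha\le n\,w(\alpha)
\]
for all $\alpha<\lambda$. Then $u\le v$. In particular, if
$2u_\alpha\le v_\alpha$ for all $\alpha<\lambda$, then $u\le v$.
\end{theor}

\begin{proof}
We use induction on the limit ordinal $\lambda$, proving the assertion for
all towers and all $n$ at once. Passing to matrix rings we may assume that
$u=[p]$ and $v=[q]$ with $p,q$ in $R$. It suffices to construct a coherent
family of ample embeddings of $p_\alpha$ in $q_\alpha$ for
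$\alpha<\lambda$, since such a family defines an embedding of $p$ in $q$.

The hypothesis provides an ample embedding at each level. We start with any
one at level $0$, and use Lemma~\ref{lift} to pass from $\alpha$ to
$\alpha+1$.

Let $\mu<\lambda$ be a limit ordinal. By continuity the embeddings chosen
below $\mu$ define an embedding of $p_\mu$ in $q_\mu$, and we must show
that it is ample. Let $z\in V(R_\mu)$ be the class of its complement. For
$\alpha<\mu$ we have
\[
z_\alpha+u_\alpha=w(\alpha)+u_\alpha,\qquad u_\alpha\propto z_\alpha,
\qquad u_\alpha\propto w(\alpha).
\]
Hence $z_\alpha=w(\alpha)$ by (\ref{sep}), and so $u_\alpha\le nz_\alpha$.
We can therefore write $(n+1)z_\alpha=u_\alpha+w'(\alpha)$ with
$z_\alpha\le w'(\alpha)$, and then $u_\alpha\le n\,w'(\alpha)$. The
induction hypothesis, applied to the tower $(R_\alpha)_{\alpha<\mu}$ and
the elements $u_\mu$ and $(n+1)z$, shows that $u_\mu\le(n+1)z$. Thus the
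embedding at level $\mu$ is ample, and the construction continues.

The last assertion is the case $n=1$.
\end{proof}

\section{Separative Rings}

Theorem~\ref{compare} only gives inequalities, and it loses a factor of
two. The next lemma shows that in a refinement monoid this is enough. Other
criteria for separativity in terms of the order can be found
in~\cite{chen}. The special refinement (\ref{special}) below comes
from~\cite[Section 2]{agop}; we include its short proof.

\begin{lem}\label{monoid}
Let $M$ be a refinement monoid, and let $\varphi_i\colon M\to M_i$ be a
family of homomorphisms into separative monoids. Assume that $u\le v$ in
$M$ whenever $2\varphi_i(u)\le\varphi_i(v)$ for all $i$. Then $M$ is
separative.
\end{lem}

\begin{proof}
We first prove that
\begin{equation}\label{weak}
a+c=b+c,\quad c\le a,\quad c\le b\quad\Longrightarrow\quad a=b.
\end{equation}
Under these assumptions there are $d,a',b',e$ such that
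\begin{equation}\label{special}
\begin{gathered}
a=d+a',\qquad b=d+b',\qquad c=a'+e=b'+e,\\
e\le a',\qquad e\le b'.
\end{gathered}
\end{equation}
Indeed, any refinement of $a+c=b+c$ gives the equations. As $e\le d+a'$, we
can write $e=e_1+e_2$ and $d=d_0+e_1$ with $e_2\le a'$. Replacing
$(d,a',b',e)$ by $(d_0,\,a'+e_1,\,b'+e_1,\,e_2)$ preserves the equations
and achieves $e\le a'$. The same move with $b'$ in place of $a'$ achieves
$e\le b'$. It preserves $e\le a'$, since it decreases $e$ and
increases~$a'$.

From (\ref{special}) we get $a+e=d+c=b+e$ and $2e\le c$. So the assumptions
in (\ref{weak}) remain true when $c$ is replaced by $e$. After doing this
twice we may assume that $4c\le a$. Fix a decomposition (\ref{special}) for
this new $c$.

Since $2c+2c\le d+a'$, refinement gives
\[
2c=d_1+a_1=d_2+a_2,\qquad d_1+d_2\le d,\qquad a_1+a_2\le a'.
\]
Write $d_1=x+x'$ with $x\le d_2$ and $x'\le a_2$. Then
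\[
2x\le d\quad\text{and}\quad 2c=x+x'+a_1\le a'+x.
\]
By (\ref{special}) and the rule (\ref{sep}) in $M_i$ we have
$\varphi_i(a')=\varphi_i(b')$. Consequently
$2\varphi_i(c)\le\varphi_i(b'+x)$ for all $i$, and the hypothesis gives
$c\le b'+x$. We may now write $a'+x=c+r$ and $b'+x=c+s$, and compute
\begin{align*}
a'+2x&=c+r+x=(b'+x)+e+r=c+s+e+r,\\
b'+2x&=c+s+x=(a'+x)+e+s=c+r+e+s.
\end{align*}
Thus $a'+2x=b'+2x$. As $2x\le d$, it follows that $a=a'+d=b'+d=b$, which
proves (\ref{weak}).

Finally suppose that $2a=a+b=2b$. Since $a\le2b$ we can write $a=c_1+c_2$
with $c_1\le b$ and $c_2\le b$. Then $(a+c_1)+c_2=(b+c_1)+c_2$. By
(\ref{weak}) we may cancel first $c_2$ and then $c_1$, so $a=b$.
\end{proof}

\begin{theor}\label{main}
The limit of a continuous tower of separative exchange rings, unital or
not, is a separative exchange ring. In particular, a surjective inverse
limit of a sequence of separative exchange rings is separative.
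\end{theor}

\begin{proof}
The limit $R$ is an exchange ring by Proposition~\ref{exch}. It suffices to
show that each ring $eM_k(R)e$ is separative. This ring is the limit of the
continuous tower of unital separative exchange rings
$e_\alpha M_k(R_\alpha)e_\alpha$, so we may assume that all rings are
unital. Then $V(R)$ is a refinement monoid, and by Theorem~\ref{compare}
the homomorphisms $V(R)\to V(R_\alpha)$ satisfy the hypothesis of
Lemma~\ref{monoid}.
\end{proof}

Regular rings are exchange rings, and regularity passes to surjective
limits of sequences by a result of Goodearl,
see~\cite[Proposition 1.1]{pp}. So Theorem~\ref{main} answers both parts
of~\cite[Question 5.3]{agopp}.

\begin{corol}
Let $R$ be a semi-prime ring with a countable approximate unit. Suppose
that $R$ is the union of an increasing sequence of ideals $I_n$, and that
there is a decreasing sequence of ideals $J_n$ with $I_n\cap J_n=0$ and
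$R/J_n$ unital. If $R$ is a separative exchange ring, then so is its
multiplier ring $\mathcal M(R)$.
\end{corol}

\begin{proof}
Under these conditions on the ideals, $\mathcal M(R)=\ilim R/J_n$
by~\cite[Corollary 6.7]{pp}. The unit of $R/J_n$ lifts to an idempotent $e$
in $R$ by~\cite[Theorem 2.2]{ara}, so $R/J_n$ is a quotient of $eRe$.
Quotients of unital separative exchange rings are separative
by~\cite[Theorem 4.2]{agop}. Hence Theorem~\ref{main} applies.
\end{proof}

The inverse limit of a sequence of $C^*$-algebras consists of the bounded
strings. Brown and Pedersen showed in~\cite{bp} that real rank zero passes
to such limits when the morphisms are surjective.

\begin{corol}
The $C^*$-algebraic surjective inverse limit $A$ of a sequence $(A_n)$ of
unital separative $C^*$-algebras of real rank zero is separative.
\end{corol}

\begin{proof}
Each $A_n$ is an exchange ring by~\cite[Theorem 7.2]{agop}, so the
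algebraic limit $R$ is separative. It remains to see that $V(A)\to V(R)$ is
injective. Let $p,q$ be projections in $M_k(A)$, and suppose that $p=yx$
and $q=xy$ with $x\in qM_k(R)p$ and $y\in pM_k(R)q$. Then $x_n^*x_n$ is
invertible in $p_nM_k(A_n)p_n$. The partial isometries
$x_n(x_n^*x_n)^{-1/2}$ form a bounded string $v$ with $v^*v=p$ and
$vv^*=q$.
\end{proof}

\section{Projective Modules and $K_0$}

In this section rings are unital and modules are finitely generated
projective. We shall use three known results.

\begin{itemize}
\item[(A)] If an ideal $I$ of $R$ and the quotient $R/I$ are exchange
rings and idempotents lift modulo $I$, then $R$ is an exchange ring
\cite[Theorem 2.2]{ara}. An exchange ring $R$ is separative if and only if
$I$ and $R/I$ are \cite[Theorem 4.2]{agop}.
\item[(B)] If $R$ is a separative exchange ring, then every element of
$K_1(R)$ is the class of a unit \cite[Theorem 2.8]{agor}.
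\item[(C)] If $I$ is a separative exchange ideal of $R$, then a unit of
$R/I$ lifts to a unit if and only if its class lies in the kernel of the
connecting map $K_1(R/I)\to K_0(I)$, see~\cite{per}.
\end{itemize}

\begin{lem}\label{units}
Let $\pi\colon R\to S$ be a surjective morphism, where $R$ is a separative
exchange ring. If $u$ is a unit in $S$ and $\kappa\in K_1(R)$ satisfies
$\pi_*(\kappa)=[u]$, then $u$ lifts to a unit of class $\kappa$.
\end{lem}

\begin{proof}
By (C) we can lift $u$ to a unit $v$. The class $\kappa-[v]$ vanishes in
$K_1(S)$. Since elementary matrices lift, it is represented by some $g$ in
$GL_k(R)$ with $\pi(g)=1$.

The ring $D=\{(r,r')\in R\times R\mid\pi(r)=\pi(r')\}$ is a split extension
of $R$ by $\ker\pi$, so it is a separative exchange ring by (A). By (B) the
matrix $(g,1)$ has the same class in $K_1(D)$ as some unit $(w_1,w_2)$ of
$D$. Then $[w_1]=\kappa-[v]$, $[w_2]=0$ and $\pi(w_1)=\pi(w_2)$. The
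required lift is $vw_1w_2^{-1}$.
\end{proof}

For the rest of the section $R=\ilim R_n$ is a surjective inverse limit of
a sequence of separative exchange rings. For an $R$-module $P$ we put
$P_n=P\otimes_RR_n$, and a bar denotes reduction from level $n+1$ to level
$n$. We have $\Hom(P,Q)=\ilim\Hom(P_n,Q_n)$, since this holds for free
modules and passes to direct summands. For an inverse sequence of abelian
groups $G_n$, the group $\limone G_n$ is the cokernel of the map
$(\kappa_n)\mapsto(\ol\kappa_{n+1}-\kappa_n)$ on $\prod G_n$.

The natural map
\[
\eta\colon V(R)\to\ilim V(R_n)
\]
is studied in~\cite[Sections 6 and 7]{agopp}. The main point of the next
theorem is the computation of its fibres, which takes the form of Milnor's
theorem on the cohomology of a union of spaces~\cite{mil}.

\begin{theor}\label{fibres}
{\rm(i)} The image of $\eta$ consists of the strings $(v_n)$ for which
there is a $k$ with $v_n\le k[R_n]$ for all $n$.

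{\rm(ii)} For every $R$-module $P$ there is a bijection
\[
\delta_P\colon\eta^{-1}(\eta[P])\to\limone K_1(\End P_n)
\]
with $\delta_P[P]=0$. In particular, $\eta$ is injective if and only if all
these groups vanish.
\end{theor}

\begin{proof}
Suppose that $L_n$ is an $R_n$-module with $[L_n]\le k[R_n]$, where $k$ is
fixed, and that isomorphisms $\theta_n\colon\ol L_{n+1}\to L_n$ are given.
We claim that there are an $R$-module $Q$ and isomorphisms
$f_n\colon L_n\to Q_n$ with
\begin{equation}\label{glue}
\ol f_{n+1}=f_n\theta_n.
\end{equation}
Each $L_n$ has an ample embedding in $R_n^{k+1}$, namely one whose
complement has $R_n$ as a summand. If $(x_n,y_n)$ is any ample embedding of
$L_n$ in $R_n^{k+1}$, then $(x_n\theta_n,\theta_n^{-1}y_n)$ is an ample
embedding of $\ol L_{n+1}$. By Lemma~\ref{lift}, applied to a matrix ring,
it lifts to an ample embedding $(x_{n+1},y_{n+1})$ of $L_{n+1}$. The
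idempotents $x_ny_n$ obtained by this recursion define an idempotent in
$M_{k+1}(R)$. Its image $Q$ and the maps $f_n=x_n$ satisfy (\ref{glue}).
The claim proves one inclusion in (i), and the other is clear.

For (ii) put $E_n=\End P_n$. These are separative exchange rings, and the
maps $E_{n+1}\to E_n$ are surjective. If $\eta[Q]=\eta[P]$, choose
isomorphisms $f_n\colon P_n\to Q_n$ and consider the units
$g_n=f_n^{-1}\ol f_{n+1}$ of $E_n$. Let $\delta_P[Q]$ be the class of the
sequence $([g_n])$. Any other choice of isomorphisms has the form $f_nt_n$
with units $t_n$, and it replaces $g_n$ by $t_n^{-1}g_n\ol t_{n+1}$. So
$\delta_P$ is well defined, and $\delta_P[P]=0$.

By (B) every element of $\limone K_1(E_n)$ comes from a sequence of units
$g_n$. The claim, with $L_n=P_n$ and $\theta_n=g_n$, then shows that
$\delta_P$ is surjective.

Suppose that $\delta_P[Q]=\delta_P[Q']$, with data $f_n,g_n$ and
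$f'_n,g'_n$. There are $\kappa_n$ in $K_1(E_n)$ such that
$[g'_n]-[g_n]=\ol\kappa_{n+1}-\kappa_n$. By (B) we can choose a unit $t_1$
of class $\kappa_1$. Given a unit $t_n$ of class $\kappa_n$, the unit
$g_n^{-1}t_ng'_n$ has class $\ol\kappa_{n+1}$. By Lemma~\ref{units} it
lifts to a unit $t_{n+1}$ of class $\kappa_{n+1}$. The isomorphisms
$h_n=f_nt_n(f'_n)^{-1}$ from $Q'_n$ to $Q_n$ now satisfy
\[
\ol h_{n+1}=(f_ng_n)(g_n^{-1}t_ng'_n)(f'_ng'_n)^{-1}=h_n.
\]
Hence $Q'\cong Q$.
\end{proof}

Call a string $(x_n)$ in $\ilim K_0(R_n)$ \emph{bounded} if there is a $k$
such that $k[R_n]+x_n$ and $k[R_n]-x_n$ are classes of modules for all $n$.
The bounded strings form a subgroup, denoted $\ilim\nolimits^{b}K_0(R_n)$.

\begin{corol}
There is an exact sequence
\[
0\to\limone K_1(R_n)\to K_0(R)\to\ilim\nolimits^{b}K_0(R_n)\to0.
\]
\end{corol}

\begin{proof}
By (\ref{sep}), two $R_n$-modules which have $R_n$ as a summand and have
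the same class in $K_0(R_n)$ are isomorphic. We use this repeatedly.

The image of $K_0(R)$ clearly consists of bounded strings. Conversely, let
$(x_n)$ be bounded, say $k[R_n]+x_n=[A_n]$ and $k[R_n]-x_n=[B_n]$, and put
$L_n=A_n\oplus R_n$. Then $\ol L_{n+1}\cong L_n$ and
$L_n\oplus B_n\cong R_n^{2k+1}$. By Theorem~\ref{fibres}(i) there is a $Q$
with $Q_n\cong L_n$ for all $n$, and $[Q]-(k+1)[R]$ maps to $(x_n)$.

Every element of the kernel can be written as $[Q]-[R^m]$, where $m\ge1$
and $Q$ has $R$ as a summand. Then $Q_n\cong R_n^m$ for all $n$. For any
$Q$ with this last property put $\delta_m(Q)=\delta_{R^m}[Q]$, regarded as
an element of $\limone K_1(R_n)$ by Morita invariance. The construction
shows that
\[
\delta_{m+l}(Q\oplus Q')=\delta_m(Q)+\delta_l(Q')\quad\text{and}\quad
\delta_l(R^l)=0.
\]
It follows that $[Q]-[R^m]\mapsto\delta_m(Q)$ is a well-defined
homomorphism on the kernel. It is bijective by Theorem~\ref{fibres}(ii).
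\end{proof}

\section{Other Rings and Other Index Sets}

All rings in this section are unital. We first show, using a classical
phantom class from topology, that Theorem~\ref{main} needs the exchange
property.

\begin{prop}\label{telescope}
There is a surjective inverse limit $A=\ilim A_n$ of a sequence of
commutative real algebras such that every $V(A_n)$ is cancellative, but $A$
is not separative. Moreover, $A$ is neither an exchange ring nor a
$QB$-ring.
\end{prop}

Here we recall from~\cite{app} that $u\in R$ is \emph{quasi-invertible} if
there are $v,w$ with $(1-vu)R(1-uw)=(1-uw)R(1-vu)=0$. The ring is a
\emph{$QB$-ring} if $ax+b=1$ always implies that some element $a+by$ is
quasi-invertible.

\begin{proof}
Let $X$ be the mapping telescope of a sequence $S^1\to S^1\to\cdots$ of
maps of degree two, and let $X_n$ be its initial compact pieces. Put
$A_n=C(X_n,\mathbb R)$. The restriction maps are surjective, and
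$A=C(X,\mathbb R)$. Each $X_n$ is homotopy equivalent to a circle, so the
rank and the first Stiefel--Whitney class embed $V(A_n)$ in the group
$\mathbb Z\times\mathbb Z/2$.

The space $X$ is a connected two-dimensional complex with
$H_1(X)=\mathbb Z[\frac12]$ and $H_2(X)=0$. Hence
\[
H^2(X;\mathbb Z)=\operatorname{Ext}(\mathbb Z[\tfrac12],\mathbb Z)\ne0,
\qquad H^2(X;\mathbb Z/2)=0.
\]
Choose an oriented plane bundle $\xi$ with non-zero Euler class, so that
$\xi$ is not trivial. Oriented bundles of rank three over a
two-dimensional complex are classified by their second Stiefel--Whitney
class. Thus the sum of $\xi$ and a trivial line bundle is trivial. The
module $P$ of sections of $\xi$ therefore satisfies
$P\oplus A\cong A^2\oplus A$ and $P\not\cong A^2$. Being projective of
constant rank two, $P$ is a generator, so (\ref{sep}) fails.

The only idempotents of $A$ are $0$ and $1$, so the exchange condition
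fails for any function that takes both of these values. In a commutative
ring quasi-invertible elements are invertible. If $A$ were a $QB$-ring it
would thus have stable rank one, which would force $P\cong A^2$.
\end{proof}

\noindent{\bf Directed Sets.} Let $\Lambda$ be a directed set. We call an
inverse limit $R=\ilim_{i\in\Lambda}R_i$ \emph{surjective} if every
coordinate map $R\to R_i$ is surjective. This implies that the connecting
morphisms are surjective. By a theorem of Henkin~\cite{hen}, the converse
for systems of sets holds only if $\Lambda$ has a countable cofinal subset.
We use the stronger requirement so that our examples do not depend on that
phenomenon.

Fixed rings of automorphisms are realized as non-surjective limits
in~\cite[Section 4]{agopp}, following an example of Bergman. Over a large
index set they occur as retracts of surjective limits.

\begin{lem}\label{retract}
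Let $\Lambda$ be a directed set with no countable cofinal subset, and let a
group $G$ act by automorphisms on a ring $Q$. There is a surjective inverse
limit $R=\ilim_{i\in\Lambda}R_i$ such that each $R_i$ is a directed union
of direct powers of $Q$, and the fixed ring $Q^G$ is a retract of $R$. If
$Q$ is a $QB$-ring, then so is each $R_i$.
\end{lem}

\begin{proof}
Let $G$ act on $G^+=G\sqcup\{\infty\}$ by left translation, fixing
$\infty$. For $U\subset\Lambda$ consider the $G$-set
\[
\Omega_U=(G^+)^U\times G^{\Lambda\setminus U}\subset(G^+)^\Lambda.
\]
Let $T_U$ be the ring of equivariant maps $\Omega_U\to Q$ that depend on
only finitely many coordinates. It is the directed union, over the finite
sets $F\subset\Lambda$, of the rings $T_{U,F}$ of equivariant maps
\[
(G^+)^{F\cap U}\times G^{F\setminus U}\to Q.
\]
Such a map can be extended by zero to $(G^+)^F$. Hence the restriction
$T_\Lambda\to T_U$ is surjective.

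Put $U_i=\{j\in\Lambda\mid j\not\ge i\}$ and $R_i=T_{U_i}$. The sets $U_i$
increase with $i$, so the $R_i$ form an inverse system under restriction.
Its limit $R$ is surjective, because $T_\Lambda\to R_i$ factors through
$R$.

If $i\in F$ then $F\setminus U_i$ is non-empty, so $G$ acts freely on the
domain of the maps in $T_{U_i,F}$. Evaluation at a set of orbit
representatives identifies this ring with a direct power of $Q$. This gives
the stated form of $R_i$. Suppose that $Q$ is a $QB$-ring and that $ax+b=1$
in $T_{U_i,F}$. We choose $y,v,w$ as in the definition at each orbit
representative, and extend them equivariantly. With $u=a+by$ the relations
defining quasi-invertibility then hold at every point of $\Omega_{U_i}$,
hence in $R_i$. So $R_i$ is a $QB$-ring.

It remains to construct the retraction. An element $f$ of $R$ is a map on
$\bigcup_i\Omega_{U_i}$. A countable set $U\subset\Lambda$ is not cofinal,
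so it is contained in some $U_i$, and $f$ restricts to an element of $T_U$.
If a map on a product set depends only on the coordinates in $F$, and also
only on those in $F'$, then it depends only on those in $F\cap F'$. There
is thus a smallest finite set $s(U)$ of coordinates on which
$f|\Omega_U$ depends, and $s(U)$ increases with $U$. The sizes of the sets
$s(U)$ are bounded, since a countable union of countable sets is countable.
If $s=s(U')$ has maximal size, then $s(U)\subset s(U\cup U')=s$ for every
countable $U$.

Define $\varepsilon(f)=f(\xi)$, where $\xi$ is any point of $(G^+)^\Lambda$
for which the set $\xi^{-1}(\infty)$ is countable and contains $s$. Two
such points agree on $s$ and lie in a common $\Omega_U$ with $U$ countable,
so the choice does not matter. For $g\in G$ the point $g\xi$ is also
admissible, whence $\varepsilon(f)\in Q^G$. One point $\xi$ serves for any
finite set of elements of $R$, so $\varepsilon\colon R\to Q^G$ is a ring
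morphism. It is a left inverse to the inclusion of $Q^G$ as the constant
maps.
\end{proof}

\begin{theor}\label{index}
Let $\Lambda$ be a directed set, and let $\mathcal C$ be any one of the
following classes: exchange rings, separative exchange rings, $QB$-rings,
or rings of Bass stable rank at most $d$ for a fixed $d\ge1$. Then
$\mathcal C$ is closed under surjective inverse limits indexed by $\Lambda$
if and only if $\Lambda$ has a countable cofinal subset.

More precisely, if there is no such subset, then $\Lambda$ indexes
\begin{itemize}
\item[(i)] a surjective limit of separative regular $QB$-rings which is not
separative, not an exchange ring and not a $QB$-ring;
\item[(ii)] a surjective limit of commutative rings of stable rank one
which has infinite stable rank.
\end{itemize}
\end{theor}

\begin{proof}
If $\Lambda$ has a countable cofinal subset, the limit can be computed
along a cofinal sequence. Then~\cite[Theorems 1.4, 2.3 and 3.3]{pp} and
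Theorem~\ref{main} apply. Assume now that it has none. The exchange
property, separativity, the $QB$-property and bounds on the stable rank all
pass to retracts. Regularity, separativity and stable rank one pass to
direct powers and to directed unions. By Lemma~\ref{retract} it therefore
suffices to find a ring $Q$ with the good properties and a fixed ring $Q^G$
with the bad ones.

(i) Let $A$ be the algebra from Proposition~\ref{telescope}. Let $W$ be the
space of rows of length two over $A$, and put $Q=\End_{\mathbb R}(W)$. The
right multiplications by elements of $GL_2(A)$ form a group $G$, which acts
on $Q$ by conjugation. Since $GL_2(A)$ generates the ring $M_2(A)$, we have
$Q^G=\End_{M_2(A)}(W)\cong A$.

The ring $Q$ is regular. It is separative, because idempotent matrices over
$Q$ are classified by the dimension of their range. To see that it is a
$QB$-ring, let $ax+b=1$ and write $W=aW\oplus W'$ with $W'\subset bW$.
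Choose a linear map $\ker a\to W'$ that is injective or surjective, and
extend it by zero on a complement of $\ker a$. The extension has the form
$by$, and $a+by$ is injective or surjective. It is thus one-sided
invertible, hence quasi-invertible.

(ii) Let $A=\mathbb R[x_1,x_2,\dots]$. Its quotient
$\mathbb R[x_1,\dots,x_n]$ has stable rank $n+1$ by~\cite{vas}, so $A$ has
infinite stable rank. Let $Q$ be the Nagata ring of $A$, that is, the
localization of $A[t]$ at the polynomials whose coefficients generate the
unit ideal. It is well known that $Q$ has stable rank one. Indeed, if
$f,g\in A[t]$ generate the unit ideal of $Q$, then their coefficients
together generate $A$, so $f+t^Ng$ is a unit in $Q$ for $N>\deg f$.

Let $G=\mathbb Z$ act on $Q$ by $t\mapsto t+1$. In characteristic zero an
invariant rational function is a constant $c$ from the fraction field of
$A$. If $c\in Q$, then $ch\in A[t]$ for a polynomial $h$ whose coefficients
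generate $A$, and so $c\in A$. Thus $Q^G=A$.
\end{proof}

\begin{rema}
Theorem~\ref{index} with $\Lambda=\omega_1$ shows that continuity cannot be
dropped from Theorem~\ref{main}. One might try to replace it by the
assumption that the limit is an exchange ring. For algebras over a field
the resulting statement is equivalent to a positive answer to the
Separativity Problem of~\cite{agop}, that is, to the assertion that every
exchange algebra is separative. One implication is trivial. For the other,
carry out the construction in (i) for an arbitrary exchange algebra $A$
over the field, with $\Lambda=\omega_1$. All the sets $U_i$ are now
countable, so the proof of Lemma~\ref{retract} shows that $R=T_\Lambda$.
The $G$-set $(G^+)^F$ consists of one fixed point and free orbits, so $R$
is a directed union of rings of the form $A\times Q^J$. Hence $R$ is an
exchange ring, and if it is separative then so is its retract $A$.
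\end{rema}

\begin{thebibliography}{99}

\bibitem{ara} P. Ara, \emph{Extensions of exchange rings}, J. Algebra
\textbf{197} (1997), 409--423.

\bibitem{agop} P. Ara, K. R. Goodearl, K. C. O'Meara and E. Pardo,
\emph{Separative cancellation for projective modules over exchange rings},
Israel J. Math. \textbf{105} (1998), 105--137.

\bibitem{agopp} P. Ara, K. R. Goodearl, K. C. O'Meara, E. Pardo and
F. Perera, \emph{Regular ring properties degraded through inverse limits},
J. Algebra \textbf{664} (2025), 365--397; arXiv:2405.06837.

\bibitem{agor} P. Ara, K. R. Goodearl, K. C. O'Meara and R. Raphael,
\emph{$K_1$ of separative exchange rings and $C^*$-algebras with real rank
zero}, Pacific J. Math. \textbf{195} (2000), 261--275.

\bibitem{app} P. Ara, G. K. Pedersen and F. Perera, \emph{An infinite
analogue of rings with stable rank one}, J. Algebra \textbf{230} (2000),
608--655.

\bibitem{bp} L. G. Brown and G. K. Pedersen, \emph{Limits and
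$C^*$-algebras of low rank or dimension}, J. Operator Theory \textbf{61}
(2009), 381--417.

\bibitem{chen} H. Chen, \emph{On separative refinement monoids}, Bull.
Korean Math. Soc. \textbf{46} (2009), 489--498.

\bibitem{hen} L. Henkin, \emph{A problem on inverse mapping systems}, Proc.
Amer. Math. Soc. \textbf{1} (1950), 224--225.

\bibitem{mil} J. Milnor, \emph{On axiomatic homology theory}, Pacific J.
Math. \textbf{12} (1962), 337--341.

\bibitem{nic} W. K. Nicholson, \emph{Lifting idempotents and exchange
rings}, Trans. Amer. Math. Soc. \textbf{229} (1977), 269--278.

\bibitem{pp} G. K. Pedersen and F. Perera, \emph{Inverse limits of rings
and multiplier rings}, arXiv:math/0307385 (2003).

\bibitem{per} F. Perera, \emph{Lifting units modulo exchange ideals and
$C^*$-algebras with real rank zero}, J. Reine Angew. Math. \textbf{522}
(2000), 51--62.

\bibitem{vas} L. N. Vaserstein, \emph{Stable rank of rings and
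dimensionality of topological spaces}, Funct. Anal. Appl. \textbf{5}
(1971), 102--110.

\end{thebibliography}

\end{document}
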